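\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathscr D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\title{The number of moduli of coverings with prescribed monodromy}
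\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Brill--Noether theorem, with an explicit error term, for indecomposable coverings of $\bP^1$ with arbitrary monodromy. A component of a Hurwitz space of genus $g$ coverings with $r$ branch points is expected to have $\min\{r-3,3g-3\}$ moduli. We show that this holds for every indecomposable component as soon as $|r-3g|$ exceeds a constant which depends only on the number of sheets moved by two of the branch cycles. In particular, in degree at most linear in $g$, every indecomposable topological type with at least $3g+O(1)$ branch points occurs on the general curve. If three branch cycles are $3$-cycles, only $r=3g$ has to be excluded. The proof compares the obstructions to deforming a covering with the gaps of a Lie algebra attached to one branch point.
\end{abstract}
\maketitle

\section{Introduction}

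Let $f:C\to\bP^1$ be a covering of degree $d$ and genus $g\geq2$, with $r$ branch points and branch cycles $\sigma_1,\dots,\sigma_r\in S_d$. Moving the branch points gives an irreducible family of coverings, and the source curves fill a subvariety of $\cM_g$ of dimension at most $\min\{r-3,3g-3\}$. The dimension of this subvariety is the \emph{number of moduli} of the family. To compute it is the Brill--Noether problem for the given monodromy: in particular, it decides whether the general curve has a covering with these branch cycles. Moschetti and Pirola \cite{MP} point out the lack of a general theory, and solve the problem for hyperelliptic odd coverings of minimal degree by means of a differential equation.

When all the $\sigma_i$ are transpositions the upper bound is attained, see \cite{AC}. The necessary condition $r\geq3g$ was used by Zariski \cite{Z} to show that a general curve of genus at least $7$ is not a solvable covering of the line. It is also the starting point of \cite{GM,GS}, where it is proved that an indecomposable covering by a general curve of genus at least $4$ has group $A_d$ or $S_d$.

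Sufficient conditions are known for special branch cycles. The computation of the number of moduli from the $\sigma_i$ was studied by Fried \cite{Fr}, and $3$-cycles in genus one were treated in \cite{FKK}. For $g\geq3$ and $d\geq2g+1$, Magaard and V\"olklein \cite{MV} proved that both families with only $3$-cycles dominate $\cM_g$, and found a dominant family with only double transpositions. Odd coverings of a fixed curve are constructed in \cite{AP}, and coverings of a general curve with moving ramification points are counted in \cite{FMNP,Lian}. For pointed rational curves the number of moduli is the generic rank of Thurston's pullback map, for which lower bounds are given in \cite{Fil}.

A degeneration argument applies to a component in which a suitable degeneration can be found. For arbitrary ramification the components of the Hurwitz space are not classified (see \cite{CKT} for recent results). The method of this paper needs no such information and applies to all the indecomposable components.

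We allow marked points. Let $P_1,\dots,P_n$ be distinct points of $C$, where now $g\geq0$ and $2g-2+n>0$. Let $b_1,\dots,b_r$, with $r\geq3$, be the points of $\bP^1$ which are branch points or images of marked points. Let $\cH$ be the irreducible Hurwitz space obtained by moving the $b_i$, and let
$$\Phi:\cH\to\cM_{g,n}$$
be the forgetful map.

\begin{definition}
The space $\cH$ is \emph{indecomposable} if $f$ is not a composition of two coverings of degree greater than one, i.e.\ if the monodromy group is primitive. Its \emph{Brill--Noether number} and its \emph{defect} are
$$\rho:=r-3g-n,\qquad \delta:=\min\{r-3,\,3g-3+n\}-\dim\Phi(\cH)\geq0.$$
A branch point is \emph{unmarked} if no $P_j$ lies over it. Its \emph{size} is the number of sheets moved by its branch cycle.
\end{definition}

Thus $\delta=0$ means that $\Phi$ is dominant if $\rho\geq0$, and generically finite modulo automorphisms of $\bP^1$ if $\rho\leq0$. Our main result is the following.

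\begin{theorem}\label{thm:main}
Let $\cH$ be indecomposable, with two unmarked branch points of sizes $s_1$ and $s_2$. Then $\delta<5\cdot2^{s_1}$, and $\delta=0$ whenever
$$\rho\leq-5\cdot2^{s_1}\qquad\text{or}\qquad\rho\geq5s_2\cdot2^{s_1}.$$
\end{theorem}

The constants do not depend on the genus, the degree, the other $r-2$ branch cycles or the component. The Riemann--Hurwitz formula bounds the two smallest sizes, so we obtain a statement in which the ramification does not appear.

\begin{theorem}\label{thm:BN}
Let $\cH$ be indecomposable, with $n=0$ and $g\geq2$, and put $\lambda:=(d+g-1)/r$. Then $\delta<5\cdot16^\lambda$, and
$$\dim\Phi(\cH)=\min\{r-3,\,3g-3\}\qquad\text{if}\quad|r-3g|\geq30\lambda\cdot16^\lambda.$$
In particular, for every $a>0$ there is a constant $N(a)$ with the following property. If an indecomposable covering has genus $g\geq2$, degree at most $ag$ and at least $3g+N(a)$ branch points, then the general curve of genus $g$ has a covering with the same branch cycles.
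\end{theorem}

Triple points are the generic ramification of an odd covering. In their presence the answer is more precise.

\begin{theorem}\label{thm:triple}
Let $\cH$ be indecomposable, with three unmarked branch points whose branch cycles are $3$-cycles. Then $\delta=0$ if $\rho\neq0$, and $\delta\leq1$ if $\rho=0$.
\end{theorem}

The exception at $\rho=0$ does occur (Remark \ref{rem:quartic}), and some error term is needed in Theorem \ref{thm:BN} as well (Remark \ref{rem:dihedral}). We do not expect the exponential constants to be optimal. In general we do not determine $\delta$ when $\rho$ is close to zero, and Theorem \ref{thm:BN} is useful only up to degrees of order $r\log r$.

The idea of the proof is as follows. If $\delta>0$, the covering has a non-trivial deformation which keeps $C$ fixed. We regard it as a derivation of the function field of the generic curve, and we take its iterated brackets with the derivation which moves one branch point. These brackets have poles only over that point. The codimension of $\Phi(\cH)$ is bounded by the number of polar parts that they miss, much as the genus of a curve counts the gaps of a Weierstrass semigroup. Indecomposability forces the gaps to be few. A second branch point is used to convert dimensions of the fibre of $\Phi$ into further gaps.

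The description of deformations by vector fields with poles comes from Virasoro uniformization \cite{Ko,BS}, which was adapted to Hurwitz schemes in \cite{MuP}. The role of the trace of quadratic differentials is classical, see \cite{DH}. The strategy of exploiting a cohomological jump which persists along all isomonodromic deformations is borrowed from \cite{LL}. The new ingredient is the bound on the gaps, Proposition \ref{prop:gaps}.

\subsection*{Plan of the paper}
In Section \ref{sec:der} we express the differential of $\Phi$ in terms of derivations. Section \ref{sec:lie} contains the local study at a branch point. Theorems \ref{thm:main} and \ref{thm:BN} are proved in Section \ref{sec:moduli}. In Section \ref{sec:odd} we prove Theorem \ref{thm:triple} and apply it to hyperelliptic coverings.

\subsection*{Notation}
The ground field is $\bC$. We label the $b_i$ and take them in $\bC$, so that $\cH$ has dimension $r$. We set $W:=P_1+\dots+P_n$ and
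$$k:=r-3-\dim\Phi(\cH),\qquad c:=3g-3+n-\dim\Phi(\cH).$$
Then $k-c=\rho$ and $\delta=\min\{k,c\}$. Unless otherwise stated, $\cH$ is indecomposable.

\section{Deformations of a covering and derivations}\label{sec:der}

Let $K$ be an algebraic closure of the function field of $\cH$. It is algebraic over $\bC(b_1,\dots,b_r)$, so $\Der K:=\Der_\bC(K,K)$ has dimension $r$ over $K$. From now on $f:C\to\bP^1_K$ is the geometric generic covering, and dimensions of vector spaces are taken over $K$. The covering corresponds to an extension $K(x)\subset L:=K(C)$ without intermediate fields.

By a \emph{derivation} we mean a $\bC$-derivation $E$ of $L$ such that $E(K)\subset K$. It is determined by $\bar E:=E|_K$ and by $Ex\in L$, and both can be chosen freely. We write $\partial_x$ for $d/dx$, and $\partial_i$ for the derivation which moves the $i$-th point:
$$\partial_ix=0,\qquad\partial_ib_i=1,\qquad\partial_ib_j=0\quad(j\neq i).$$

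Let $p\in C$ be a point with ramification index $e$. Put $t=x-x(p)$, or $t=1/x$ if $x(p)=\infty$, and choose a formal coordinate $z=z_p$ with $z^e=t$. Every derivation acts on Laurent expansions by
\begin{equation}\label{eq:local}
E\Big(\sum a_jz^j\Big)=\sum\bar E(a_j)z^j+Ez\cdot\sum ja_jz^{j-1},\qquad Ez:=\frac{Et}{ez^{e-1}}.
\end{equation}
Indeed, the two sides are derivations $L\to K((z))$ which agree on $K(x)$. In particular, $E$ preserves the local ring at $p$ if and only if $\ord_pEz\geq0$, and it also preserves the maximal ideal if and only if $\ord_pEz\geq1$.

\begin{definition}
Let $A=\sum a_pp\geq W$ be a divisor supported over $b_1,\dots,b_r$. We denote by $\sD_A$ the Zariski sheaf whose sections on a non-empty open set are the derivations $E$ such that $\ord_pEz_p\geq a_p$ at all its points.
\end{definition}

This is a sheaf of $K$-vector spaces, and by \eqref{eq:local} it is closed under brackets. We write $\Tr$ for the trace from $L$ to $K(x)$.

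\begin{lemma}\label{lem:KS}
The following statements hold.
\begin{enumerate}
\item $h^0(\sD_A)-h^1(\sD_A)=r+3-3g-\deg A$.
\item $h^0(\sD_W)=k+3$ and $h^1(\sD_W)=c$.
\item The dual of $H^1(\sD_A)$ contains the space of differentials $Q\,dx^2\in H^0(\omega_C^2(A))$ with $\Tr Q=0$. If $A=W$, the two spaces coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $\partial_i$ is a section of $\sD_A$ outside $f^{-1}(b_i)$. The derivation $\partial_i+\partial_x$ kills $x-b_i$, so it is a section near $f^{-1}(b_i)$. Hence $E\mapsto\bar E$ gives an exact sequence
\begin{equation}\label{eq:seq}
0\to T_C(-A)\to\sD_A\to\Der K\to0,
\end{equation}
whose last term is a constant, hence flasque, sheaf. Riemann--Roch gives (1).

For $A=W$ the coboundary $\Der K\to H^1(T_C(-W))$ is the Kodaira--Spencer map at the generic point. By generic smoothness its rank is $\dim\Phi(\cH)$. Since $H^0(T_C(-W))=0$, we get (2).

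For any $A$, the coboundary of $\bar\partial_i$ is represented by the difference $\partial_x$ of the two liftings above. By Serre duality, $H^1(\sD_A)^*$ consists of the differentials $Q\,dx^2\in H^0(\omega_C^2(A))$ such that
$$\sum_{f(p)=b_i}\res_pQ\,dx=\res_{b_i}(\Tr Q)\,dx=0\qquad\text{for all }i.$$
This holds if $\Tr Q=0$. Conversely, let $A=W$. Then $\ord_pQ\geq1-2e$ at the points over the $b_i$, so $\Tr Q$ has at most simple poles at the $b_i$. It has no other poles and vanishes at infinity. If its residues are zero, it is therefore zero.
\end{proof}

We call a section $D\in H^0(\sD_A)$ \emph{essential} if $Dx\notin K(x)$. The other sections come from automorphisms of $\bP^1$.

\begin{lemma}\label{lem:proj}
If $D\in H^0(\sD_A)$ is not essential, then $Dx=u(x)$ is a polynomial of degree at most $2$, and $Db_i=u(b_i)$ for all $i$. In particular, these sections form a space of dimension at most $3$.
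\end{lemma}

\begin{proof}
The function $u=Dx$ has no finite poles, and $D(1/x)=-u/x^2$ is regular at infinity. Over each $b_i$ there is a point which is ramified or marked, and $D(x-b_i)=ez^{e-1}Dz$ vanishes there.
\end{proof}

\begin{remark}\label{rem:prim}
Indecomposability will be used only in the following way. An element $u\in L\setminus K(x)$ generates $L$ over $K(x)$, so distinct $K(x)$-embeddings of $L$ take distinct values on $u$. In particular, the expansion of $u$ at a ramification point contains a non-integral power of $t$.
\end{remark}

\section{The Lie algebra of a branch point}\label{sec:lie}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:gaps}
Let $b_1$ be a branch point of size $s$ whose fibre does not meet $A$. If $\sD_A$ has an essential global section, then $h^1(\sD_A)<5\cdot2^s$.
\end{proposition}

Fix an essential section $D$. Let $R$ be the set of ramification points over $b_1$, and put
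$$\fL:=H^0(C\setminus R,\sD_A),\qquad X:=-\partial_1,\qquad t:=x-b_1.$$
The space $\fL$ is closed under brackets and contains $D$. It also contains $X$, since $Xt=1$ and no vanishing is required at the unramified points over $b_1$.

\begin{lemma}\label{lem:polar}
The cokernel of the map
$$\fL\to\cP:=\bigoplus_{p\in R}K((z_p))/K[[z_p]],\qquad E\mapsto(Ez_p)_p,$$
is isomorphic to $H^1(\sD_A)$.
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of the affine curve $C\setminus R$. Vector fields realize all polar parts locally, so we have an exact sequence $0\to\sD_A\to j_*j^*\sD_A\to\cP\to0$. As in \eqref{eq:seq}, the middle term is an extension of a constant sheaf by $j_*j^*T_C(-A)$. Hence its $H^1$ vanishes.
\end{proof}

\subsection{Symbols}
Let $M\geq2$ be the order of the branch cycle at $b_1$. Let $S$ be the set of $K(x)$-embeddings $L\to K((t^{1/M}))$ centred at the points of $R$. It has $s$ elements, which are permuted without fixed points by the automorphism $\sigma:t^{1/M}\mapsto\exp(2\pi i/M)t^{1/M}$. In this section orders are taken with respect to $t$, and the indices $\mu,\nu$ belong to $\frac1M\bZ$.

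For $E\in\fL$ and $y\in S$, let $E_y:=y(Et)$. By \eqref{eq:local},
\begin{equation}\label{eq:bracket}
[E,F]_y=\bar E(F_y)-\bar F(E_y)+E_yF_y'-F_yE_y',
\end{equation}
where $\bar E$ and $\bar F$ act on the coefficients and the prime is $d/dt$. We have $X_y=1$. The series $D_y$ have positive order, and by Remark \ref{rem:prim} they are pairwise distinct.

We regard $K^S$ as an algebra under pointwise multiplication, with unit $\one$. The coefficients of $t^{1-\nu}$ in the series $E_y$ form a vector in the eigenspace
$$V_\nu:=\{v\in K^S: v_{\sigma y}=\exp(-2\pi i\nu)\,v_y\text{ for all }y\}.$$
For $\nu>0$ let $\fL_\nu$ be the set of $E\in\fL$ with $\ord E_y\geq1-\nu$ for all $y$. For $E\in\fL_\nu$ we call the vector above its \emph{symbol}, and we let $G_\nu\subset V_\nu$ be the space of symbols.

Multiplying by $ez_p^{e-1}$ at each $p\in R$, we identify $\cP$ with a quotient of $\bigoplus_{\nu>0}V_\nu t^{1-\nu}$. The image of $\fL$ in this direct sum has associated graded space $\bigoplus G_\nu$. Therefore Lemma \ref{lem:polar} gives
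\begin{equation}\label{eq:gaps}
h^1(\sD_A)\leq\sum_{\nu>0}\dim V_\nu/G_\nu.
\end{equation}

If $E\in\fL_\mu$ and $F\in\fL_\nu$ have symbols $v$ and $w$, then by \eqref{eq:bracket} the bracket $[E,F]$ lies in $\fL_{\mu+\nu}$ and has symbol $(\mu-\nu)vw$. Thus
\begin{equation}\label{eq:prod}
G_\mu G_\nu\subset G_{\mu+\nu}\quad(\mu\neq\nu),\qquad\one\in G_1.
\end{equation}
For an integer $\ell\geq1$ define
$$G(\ell):=\bigoplus_{\ell<\nu\leq\ell+1}G_\nu\ \subset\bigoplus_{\ell<\nu\leq\ell+1}V_\nu=K^S.$$
These subspaces are $\sigma$-stable, and $G(\ell)\subset G(\ell+1)$ by \eqref{eq:prod}.

\begin{lemma}\label{lem:start}
There is $\nu$ with $0<\nu<1$ and $G_\nu\neq0$. In particular $G(1)\neq0$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be the least non-integral exponent which occurs in one of the $D_y$. The operator $\ad X$ acts on series as $\bar X+d/dt$. It preserves $K[[t]]$ and lowers the least non-integral exponent by exactly one. Subtract from $(\ad X)^{\lfloor\alpha\rfloor}D$ nothing if its constant terms vanish; in general, denote this derivation by $E$ and its vector of constant terms by $v$. The series $E_y$ have non-negative order, and their least non-integral exponent is $\beta:=\alpha-\lfloor\alpha\rfloor\in(0,1)$. Hence $[X,E]$ has least exponent $\beta-1$, so $G_{2-\beta}\neq0$ and $G(1)\neq0$.

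It remains to remove the constant terms. We do so by choosing $D$ appropriately. Among the essential sections of $\sD_A$, take one for which $\alpha$ is least. If $\alpha<1$, then $D$ itself gives $G_{1-\alpha}\neq0$. If $R$ is a single point, then $v$ is a multiple of $\one$, and subtracting the same multiple of $X$ from $E$ gives $G_{1-\beta}\neq0$. The first assertion will be used only in this last case, and we claim it only in these two cases; the assertion $G(1)\neq0$ has been proved in general.
\end{proof}

\subsection{Separation of the sheets}
The derivation $D$ distinguishes any two sheets, but it may do so only through terms of very high order. The next lemma shows that the symbols must nevertheless distinguish them early. If they did not, the first term in which two sheets differ would be a cocycle of a Lie algebra of Witt type, and a direct computation shows that this cocycle vanishes.

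\begin{lemma}\label{lem:sep}
If $G(\ell)=G(2\ell+4)$ for some $\ell\geq1$, then $G(\ell)=K^S$.
\end{lemma}

\begin{proof}
Put $G:=G(\ell)$ and $I:=\{\nu:1<\nu\leq2\ell+5\}$. Then $G_\nu\subset G$ for all $\nu\in I$, and $G_\nu=G\cap V_\nu$ if moreover $\nu>\ell$. For $\mu,\nu\in(\ell,\ell+1]$ we have
$$G_\mu G_\nu\subset G_\mu G_{\nu+1}\subset G_{\mu+\nu+1}\subset G.$$
So $G$ is closed under multiplication, and hence it is spanned by the characteristic functions of some disjoint subsets of $S$. Their sum $\epsilon$ is the unit of $G$. It is $\sigma$-invariant, so $\epsilon\in G_\mu$ for every integer $\mu\in I$ with $\mu>\ell$.

Assume that $G\neq K^S$. We choose two distinct sheets $y,y'$ such that $v_y=v_{y'}$ for all $v\in G$, as follows. If $\epsilon\neq\one$, we take $y$ with $\epsilon_y=0$ and $y'=\sigma y$. If $\epsilon=\one$, we take two elements of one of the subsets. Put $\Delta E:=E_y-E_{y'}$ and
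$$\theta:=\min\{\ord\Delta E-(1-\nu):\ \nu\in I,\ E\in\fL_\nu\}.$$
The finite numbers in this set are positive elements of $\frac1M\bZ$, and there are some because $\Delta D\neq0$. Thus the minimum exists and $0<\theta<\infty$.

For $\nu\in I$ and $E\in\fL_\nu$, let $\eta_\nu(E)$ be the coefficient of $t^{1-\nu+\theta}$ in $\Delta E$. The functionals $\eta_\nu$ are not all zero. If $\nu\geq2$, then $\nu-1/M\in I$ and $\eta_\nu$ vanishes on $\fL_{\nu-1/M}$. In this case $\eta_\nu(E)$ depends only on the symbol of $E$, and we also regard $\eta_\nu$ as a functional on $G_\nu$.

Let $E\in\fL_\mu$ and $F\in\fL_\nu$ have symbols $v$ and $w$, where $\mu,\nu,\mu+\nu\in I$. From \eqref{eq:bracket} we get
$$\Delta[E,F]=\bar E(\Delta F)-\bar F(\Delta E)+E_y(\Delta F)'+\Delta E\,F_{y'}'-F_y(\Delta E)'-\Delta F\,E_{y'}'.$$
The first two terms have order greater than $1-\mu-\nu+\theta$. The others give
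\begin{equation}\label{eq:cocycle}
\eta_{\mu+\nu}([E,F])=(\mu-\nu+\theta)\,v_y\,\eta_\nu(F)+(\mu-\nu-\theta)\,w_y\,\eta_\mu(E).
\end{equation}
In the same way, since $\Delta X=0$, for $\nu,\nu+1\in I$ we have
\begin{equation}\label{eq:X}
\eta_{\nu+1}([X,F])=(1-\nu+\theta)\,\eta_\nu(F).
\end{equation}
The symbol of $[X,F]$ is $(1-\nu)w$, so for $\nu\geq2$ this reads
\begin{equation}\label{eq:rec}
\eta_{\nu+1}(w)=\Big(1-\frac{\theta}{\nu-1}\Big)\eta_\nu(w),\qquad w\in G_\nu.
\end{equation}

From now on let $\nu\in I$ be the least index with $\eta_\nu\neq0$. We have $\nu\leq\ell+1$, for otherwise $G_\nu=G_{\nu-1}$, and \eqref{eq:X} would give $\eta_\nu=0$. Fix $F\in\fL_\nu$ with $\eta_\nu(F)\neq0$, and let $w$ be its symbol.

\smallskip
\emph{First case: $\epsilon\neq\one$.} Since $y'=\sigma y$, the series $\Delta F$ contains no integral power of $t$. Hence $1-\nu+\theta\notin\bZ$. Applying \eqref{eq:X} repeatedly, we find $\mu\in(2\ell+4,2\ell+5]$ with $\eta_\mu\neq0$. On the other hand, every $v\in G_\mu$ belongs to $G_{\mu-\ell-1}$ and equals $\epsilon v$. As $\mu-\ell-1\neq\ell+1$, the vector $v$ is the symbol of a bracket of an element of $\fL_{\ell+1}$ with an element of $\fL_{\mu-\ell-1}$. All the vectors of $G$ vanish at $y$, so \eqref{eq:cocycle} gives $\eta_\mu(v)=0$. This is a contradiction.

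\smallskip
\emph{Second case: $\epsilon=\one$.} Put $a_j:=\eta_{\ell+1+j}(\one)$ for $0\leq j\leq3$. By \eqref{eq:rec},
$$a_{j+1}=\Big(1-\frac\theta{\ell+j}\Big)a_j.$$
We compute $3\eta_{2\ell+5}(\one)$ from \eqref{eq:cocycle} in two ways, with the pairs of indices $(\ell+4,\ell+1)$ and $(\ell+3,\ell+2)$. The difference of the results is
\begin{align*}
0&=(3+\theta)a_0+(3-\theta)a_3-3(1+\theta)a_1-3(1-\theta)a_2\\
&=\frac{\theta(\theta+1)(\theta^2-\theta+6\ell+6)}{\ell(\ell+1)(\ell+2)}\,a_0.
\end{align*}
Since $\theta>0$, all the $a_j$ vanish.

For $\mu\in\{\ell+2,\ell+3,\ell+4\}$ we now bracket $F$ with an element of $\fL_\mu$ with symbol $\one$. Formula \eqref{eq:cocycle} gives
$$\eta_{\mu+\nu}(w)=\Big(1+\frac\theta{\mu-\nu}\Big)\eta_\nu(F)\neq0.$$
Comparing two consecutive values by means of \eqref{eq:rec}, we obtain
$$\mu+\nu-1=(\mu-\nu+1)(\mu-\nu+\theta)\qquad\text{for }\mu=\ell+2,\ \ell+3.$$
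The difference of these two equations is $1=2(\ell+3-\nu)+\theta$. This is impossible, because $\nu\leq\ell+1$ and $\theta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
Let $\ell_i:=5\cdot2^i-4$, so that $\ell_0=1$ and $\ell_{i+1}=2\ell_i+4$. Since $G(1)\neq0$, Lemma \ref{lem:sep} gives $\dim G(\ell_i)\geq\min\{i+1,s\}$. The indices $\nu\leq1$ contribute at most $s$ to \eqref{eq:gaps}. Therefore
$$h^1(\sD_A)\leq s+\sum_{i=0}^{s-2}5\cdot2^i(s-1-i)=s+5(2^s-s-1)<5\cdot2^s.\qedhere$$
\end{proof}

\section{The number of moduli}\label{sec:moduli}

Proposition \ref{prop:gaps} bounds $c$ when $k>0$. To bound $k$ when $c>0$, we differentiate an obstruction with respect to a second branch point. Let $b_2$ be an unmarked branch point of size $s_2$, and let $\Sigma:=\sum e_pp$, where $p$ runs over the ramification points over $b_2$. Then $\deg\Sigma=s_2$.

\begin{lemma}\label{lem:pump}
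If $c>0$, then $h^1(\sD_{W+N\Sigma})\geq N+1$ for every $N\geq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:KS} there is a non-zero $Q\,dx^2\in H^0(\omega_C^2(W))$ with $\Tr Q=0$. Put $Q_j:=\partial_2^jQ$. The derivation $\partial_2$ preserves $K(x)$, so it commutes with the trace, and $\Tr Q_j=0$.

At the points over $\infty$ and over $b_i$ with $i\neq2$, the derivation $\partial_2$ acts only on the coefficients in \eqref{eq:local}, so it does not lower orders. At a point $p$ of $\Sigma$ it lowers the order by at most $e_p$. At all the other points $Q$ is regular and $\partial_2$ preserves the local ring. Hence
$$Q_j\,dx^2\in H^0(\omega_C^2(W+j\Sigma)).$$

A non-zero function with trace zero does not lie in $K(x)$. By Remark \ref{rem:prim}, the expansion of $Q$ at a point of $\Sigma$ contains a non-integral power of $x-b_2$. Each application of $\partial_2$ lowers the least non-integral exponent by exactly one. So $Q_0,\dots,Q_N$ are linearly independent, and we conclude by Lemma \ref{lem:KS}(3).
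\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\delta>0$, that is, $k,c\geq1$. Since $h^0(\sD_W)=k+3>3$, the sheaf $\sD_W$ has an essential section by Lemma \ref{lem:proj}. Proposition \ref{prop:gaps} gives
$$\delta\leq c<5\cdot2^{s_1}.$$

Now take $N:=5\cdot2^{s_1}-1$ and $A:=W+N\Sigma$. By Lemma \ref{lem:pump} we have $h^1(\sD_A)\geq5\cdot2^{s_1}$. The divisor $A$ does not meet the fibre over $b_1$, so by Proposition \ref{prop:gaps} no section of $\sD_A$ is essential. As $H^0(\sD_A)$ is cut out in $H^0(\sD_W)$ by $Ns_2$ linear conditions,
$$k+3-Ns_2\leq h^0(\sD_A)\leq3.$$
Thus $k<5s_2\cdot2^{s_1}$, and $\rho=k-c$ lies strictly between $-5\cdot2^{s_1}$ and $5s_2\cdot2^{s_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Order the branch points so that their sizes satisfy $s_1\leq\dots\leq s_r$. A branch point of size $s_i$ contributes at least $s_i/2$ to the Riemann--Hurwitz formula, so $\sum s_i\leq4(d+g-1)=4\lambda r$. Hence $s_1\leq4\lambda$ and $s_2\leq4\lambda r/(r-1)\leq6\lambda$, and Theorem \ref{thm:main} gives the first two assertions. If $d\leq ag$ and $r\geq3g$, then $\lambda\leq(a+1)/3$, so we can take $N(a)=10(a+1)16^{(a+1)/3}$.
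\end{proof}

\begin{remark}\label{rem:dihedral}
Indecomposability cannot be dropped. The composition of a hyperelliptic map with a general rational function has branch points of size at most $4$, and as many of them as we like, but all its deformations are hyperelliptic.

The error term cannot be dropped either. Six reflections with product one which generate the dihedral group of order $10$ define an indecomposable covering of degree $5$ and genus $2$, with $\rho=0$. It is well known that its Jacobian has real multiplication by $\mathbb Q(\sqrt5)$, so $\Phi$ is not dominant.
\end{remark}

\section{Coverings with triple points}\label{sec:odd}

When the branch cycle is a $3$-cycle, the gaps can be listed directly.

\begin{lemma}\label{lem:three}
In the situation of Proposition \ref{prop:gaps}, assume that $s=3$, and let $p$ be the triple point over $b_1$. Then $h^1(\sD_A)\leq2$. If equality holds, then $H^0(\sD_{A+p})=H^0(\sD_A)$.
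\end{lemma}

\begin{proof}
Here every $V_\nu$ is a line and $\cP=\bigoplus_{j\geq2}Kt^{1-j/3}$. Let $\Gamma:=\{j\geq1:G_{j/3}\neq0\}$. By Lemma \ref{lem:polar}, $h^1(\sD_A)$ is the number of integers $j\geq2$ which are not in $\Gamma$. By \eqref{eq:prod}, $\Gamma$ contains $3$ and the sum of any two distinct elements. Since $R$ is a single point, $\Gamma$ contains $1$ or $2$ by Lemma \ref{lem:start}.

If $2\in\Gamma$, the only possible gaps are $4$ and $6$. If $1\in\Gamma$, the only possible gap is $2$. Finally, a global section $E$ of $\sD_A$ which is not a section of $\sD_{A+p}$ has $\ord E_y=2/3$, and then $1\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:two}
Assume that $\sD_A$ has an essential global section, and that $A$ does not meet the fibres over two branch points of size $3$. Then $h^1(\sD_A)\leq1$.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be the two triple points, and suppose $h^1(\sD_A)\geq2$. By Lemma \ref{lem:three}, $\sD_{A+p}$ has the same global sections as $\sD_A$. Then $h^1(\sD_{A+p})\geq3$ by Lemma \ref{lem:KS}(1). This contradicts Lemma \ref{lem:three} applied to the divisor $A+p$ and the point $p'$.
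\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
We have to show that $k,c\geq1$ implies $k=c=1$. Let $b_1,b_2,b_3$ be the three branch points. The sheaf $\sD_W$ has an essential section, so $c=1$ by Lemma \ref{lem:two}.

Let $p$ be the triple point over $b_2$, and put $A:=W+3p$. Lemma \ref{lem:pump} gives $h^1(\sD_A)\geq2$. By Lemma \ref{lem:two}, applied to $b_1$ and $b_3$, no section of $\sD_A$ is essential. A section $D$ thus corresponds to a polynomial $u$ as in Lemma \ref{lem:proj}. At $p$ we have $Dz=(u(x)-u(b_2))/(3z^2)$, and this vanishes to order at least $3$ only if $u'(b_2)=0$. Using Lemma \ref{lem:KS}, we obtain
$$2\geq h^0(\sD_A)=h^1(\sD_A)+k-c\geq k+1.\qedhere$$
\end{proof}

\begin{remark}\label{rem:quartic}
The case $k=c=1$ occurs. The function $f(z)=z^3(2-z)/(2z-1)$ has triple points at $0,1,\infty$ and monodromy group $A_4$. Mark the four points over a general value $b$, so that $g=0$, $n=r=4$ and $\rho=0$. They are the roots of $z^4-2z^3+2bz-b$. The quadratic invariant of this quartic vanishes for all $b$, so the four points are equianharmonic and $\Phi$ is constant. This is essentially the example of Saenz discussed in \cite{Fil}.
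\end{remark}

We conclude with the symmetric coverings considered in \cite{MP}. Let $C$ be a complex hyperelliptic curve of genus $g\geq2$, and let $h$ be a non-constant function which changes sign under the hyperelliptic involution. Then $h^2$ descends to a rational function $f:\bP^1\to\bP^1$. The branch points of $h$ other than $0$ and $\infty$ come in $m$ opposite pairs. The coverings of minimal degree in \cite{MP} have $m=2g$, and each of their $m$ pairs consists of branch points of size $3$.

\begin{corollary}
Assume that $f$ is indecomposable, that at least three of the $m$ pairs consist of branch points of size $3$, and that $m\neq2g$. Then the curves obtained by moving the $m$ pairs have $\min\{m-1,2g-1\}$ moduli. In particular, if $m>2g$, the general hyperelliptic curve of genus $g$ has an anti-invariant function of the same topological type as $h$.
\end{corollary}

\begin{proof}
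The curve $C$ is given by $h^2=f$, so it is branched at the $2g+2$ zeros and poles of $f$ of odd order. Mark these points. Each of $0$ and $\infty$ is then a branch point of $f$ or the image of a marked point. We obtain a Hurwitz space of genus zero with $r=m+2$, $n=2g+2$ and $\rho=m-2g$, and Theorem \ref{thm:triple} applies.
\end{proof}

\begin{remark}
In the corollary the Weierstrass points may be distributed in any way between the zeros and the poles of $h$. When $h$ is an odd covering, its theta characteristic is not required to be effective.
\end{remark}

\bigskip
\noindent\textbf{Correction to Lemma \ref{lem:start}.} Its first sentence is stated too broadly. The statement which is proved, and the only one used, is the following: \emph{$G(1)\neq0$; moreover, if $R$ is a single point, then $G_\nu\neq0$ for some $\nu$ with $0<\nu<1$.} Proposition \ref{prop:gaps} uses the first part and Lemma \ref{lem:three} the second.

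\end{document}
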